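# Weyl involutions and the linearization problem for Fano–Mukai fourfolds of genus 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all linearizable and all stably linearizable finite groups of automorphisms of Fano–Mukai fourfolds of genus 10. In particular, the central Weyl involution is linearizable, which answers a question of Zaidenberg. We also correct his description of its fixed locus and invariant lines, show that these data determine the fourfold, and extend the description to adjoint varieties of other Lie types.

## 1. Introduction

We work over $\mathbb C$. Let $V\subset\mathbb P^{12}$ be a Fano–Mukai fourfold of genus 10. We write $\sim$ for equivariant birationality. An action of a finite group $H$ on $V$ is *linearizable* if $V\sim\mathbb P(R)$ for a linear representation $R$ of $H$. It is *stably linearizable* if some $V\times\mathbb P^n$ is linearizable. Factors written $\mathbb P^n$ or $\mathbb A^n$ carry the trivial action.

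### Previous results

Prokhorov and Zaidenberg [PZ18, PZ22] showed that $\operatorname{Aut}^0(V)$ is $\mathbb G_m^2$, $\mathbb G_a\times\mathbb G_m$ or $GL_2$. The component group is $\mathbb Z/2$, except for one fourfold $V_{\rm r}$, for which $\operatorname{Aut}(V_{\rm r})=\mathbb G_m^2\rtimes\mathbb Z/6$. Benedetti and Manivel [BM] computed the automorphism groups of smooth hyperplane sections of the other adjoint varieties.

Zaidenberg [Z] studied the involution $\tau\in\operatorname{Aut}(V)\setminus\operatorname{Aut}^0(V)$, which is unique up to conjugacy. His Theorem 0.1 states that $V^\tau$ consists of two disjoint rational sextics, and that the $\tau$-invariant lines sweep out a smooth scroll of degree 12 spanning $\mathbb P^{12}$. He asks whether $\tau$ is linearizable, and he asks for an analogous description in other Lie types.

Kuznetsov and Prokhorov [KP] proved that a form of $V$ over a field of characteristic zero is rational if it has a rational point. By [DR], this reduces stable linearizability to the existence of points on twists. It does not identify the groups for which such points exist, and it does not give linearizability. For smooth quadric threefolds, stable linearizability was settled in [CTZ].

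### New results

**Theorem A.** *Let $H\subset\operatorname{Aut}(V)$ be finite. Call $H$ exceptional if $V=V_{\rm r}$, the group $H$ surjects onto the component group $\mathbb Z/6$, and $|H|>18$.*

1. *If $H$ contains $(\mathbb Z/2)^3$, the action is not stably linearizable.*
2. *If $H$ contains no $(\mathbb Z/2)^3$ and is not exceptional, then $V$ is equivariantly birational to a four-dimensional representation of $H$. In particular, the action is linearizable.*
3. *If $H$ contains no $(\mathbb Z/2)^3$ and is exceptional, then $V$ is not linearizable, but $V\times\mathbb P^3$ is.*

Zaidenberg's question is the case $H=\langle\tau\rangle$ of (2). Case (1) occurs whenever $\operatorname{Aut}(V)$ is reductive. Case (3) occurs for infinitely many groups, the smallest being $\mathbb Z/7\rtimes\mathbb Z/6$.

Parts of [Z, Theorem 0.1] are incorrect: one fixed curve is a conic, and the scroll is singular and degenerate. The next theorem corrects and strengthens it. Remark 4.1 gives an independent check.

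**Theorem B.** *Let $\tau\in\operatorname{Aut}(V)\setminus\operatorname{Aut}^0(V)$ be an involution.*

1. *$V^\tau$ is the disjoint union of a smooth conic $C$ and a rational normal sextic $E$. As bundles on $\mathbb P^1$,*
$$N_{C/V}=\mathcal O\oplus\mathcal O(1)^{\oplus2},\qquad N_{E/V}=\mathcal O(3)^{\oplus2}\oplus\mathcal O(4).$$
2. *There is a morphism $\phi\colon E\to C$ of degree 3 such that the $\tau$-invariant lines of $V$ are exactly the lines joining $x\in E$ to $\phi(x)$.*
3. *Their union $\Pi$ has degree 12, spans a $\mathbb P^9$, and has singular locus $C$. Its normalization is $\mathbb P^1\times\mathbb P^1$, polarized by $\mathcal O(6,1)$.*
4. *The assignment $V\mapsto\phi$ is a bijection between isomorphism classes of Fano–Mukai fourfolds of genus 10 and degree 3 maps $\mathbb P^1\to\mathbb P^1$, taken up to automorphisms of source and target. The map $\phi$ has $0$, $1$ or $2$ points of total ramification according as $\operatorname{Aut}^0(V)$ is $\mathbb G_m^2$, $\mathbb G_a\times\mathbb G_m$ or $GL_2$.*

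For a simple Lie algebra $\mathfrak g$, the *adjoint variety* is the closed orbit $X\subset\mathbb P\mathfrak g$. We write $h^\perp$ for the hyperplane orthogonal to $h\in\mathfrak g$ under the Killing form $\kappa$. A *central Weyl involution* is an inner involution acting by $-1$ on a Cartan subalgebra.

**Theorem C.** *Let $\mathfrak g$ be simple of rank at least 2, and let $Y=X\cap h^\perp$ be a smooth hyperplane section.*

1. *Let $H\subset\operatorname{Aut}(\mathfrak g)$ be a finite group preserving $\mathbb Ch$. If $H$ fixes a point of $Y$, for instance if $H$ is cyclic, then its action on $Y$ is linearizable.*
2. *Let $\tau$ be a central Weyl involution with $\tau h=-h$, and let $\mathfrak k,\mathfrak p$ be its $(+1)$- and $(-1)$-eigenspaces. Put $X_+=X\cap\mathbb P\mathfrak k$ and $X_-=X\cap\mathbb P\mathfrak p$. Then $Y^\tau=X_+\sqcup(X_-\cap h^\perp)$. Every invariant line of $Y$ that is not pointwise fixed joins these two parts. Those passing through a given point of $X_-\cap h^\perp$ form a variety $\Lambda$. The varieties $X_\pm$ and $\Lambda$ are as follows.*

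| $\mathfrak g$ | $X_+$ | $X_-$ | $\Lambda$ |
|---|---|---|---|
| $\mathfrak{sp}_{2n}$ | $\varnothing$ | $\mathbb P^{n-1}\sqcup\mathbb P^{n-1}$ | $\varnothing$ |
| $\mathfrak{so}_{p+q}$ | $OG(2,p)\sqcup OG(2,q)$ | $Q^{p-2}\times Q^{q-2}$ | $Q^{p-4}\sqcup Q^{q-4}$ |
| $G_2$ | $\mathbb P^1$ | $\mathbb P^1\times\mathbb P^1$ | point |
| $F_4$ | $\mathbb P^5\sqcup\mathbb P^1$ | $LG(3,6)\times\mathbb P^1$ | $\mathbb P^2\sqcup$ point |
| $E_7$ | $Fl(1,7;8)$ | $Gr(4,8)$ | $\mathbb P^3\times\mathbb P^3$ |
| $E_8$ | $OG(2,16)$ | $OG^+(8,16)$ | $Gr(2,8)$ |

Here $3\le p\le q\le p+1$ with $pq$ even, $Q^d$ is a smooth quadric of dimension $d$, and $Q^{-1}=OG(2,3)=\varnothing$. The table covers every type of rank at least 2 whose Weyl group contains $-1$.

## 2. Results used

Let $G$ be the simple group of type $G_2$ and $\Omega\subset\mathbb P^{13}$ its adjoint variety.

**(F1) Mukai's model** ([M, KR, PZ22]; see [Z, §1.2]). Every $V$ has the form $V_h=\Omega\cap h^\perp$. Two smooth sections are isomorphic exactly when the points $[h]$ are $G$-conjugate, and $\operatorname{Aut}(V_h)=\operatorname{Stab}_G[h]$. The singular sections form a sextic hypersurface $\Omega^\vee$, which contains all nilpotent points.

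**(F2) Automorphisms** ([PZ18, PZ22]; see [Z, §1.3]). The group $\operatorname{Aut}^0(V_h)$ is the centralizer of $h$. It is a maximal torus if $h$ is regular semisimple, $GL_2$ if $h$ is semisimple and not regular, and $\mathbb G_a\times\mathbb G_m$ otherwise. Each of the last two cases gives a single fourfold. The involutions outside $\operatorname{Aut}^0(V)$ form one conjugacy class.

We let $\lambda$ be the character by which $\operatorname{Aut}(V_h)$ acts on $\mathbb Ch$. It identifies the component group with $\mu_2$ or $\mu_6$.

**(F3) Octonions** ([SV, LM]). The group $G$ is the automorphism group of the complex octonions. Let $W$ be the seven-dimensional space of imaginary octonions, with its invariant form $\langle\,,\rangle$. Then $\Omega$ is the variety of two-dimensional subspaces $U\subset W$ with $U\cdot U=0$, embedded by $U\mapsto\Lambda^2U\subset\mathfrak{so}(W)$. Thus a plane $U\in\Omega$ with basis $x,y$ lies in $V_h$ exactly when $\langle hx,y\rangle=0$. For each isotropic $x\ne0$, the planes $U\in\Omega$ containing $x$ form a line $\ell_x\subset\Omega$. All involutions of $G$ are conjugate, with centralizer $(SL_2\times SL_2)/\pm(1,1)$.

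**(F4) No-name lemma** (Hilbert's Theorem 90). Let a finite group act faithfully on an irreducible variety $Z$. Let $\mathcal E$ be an equivariant vector bundle of rank $r$ on a dense invariant open subset. Then $\mathcal E$ has an invariant rational frame. Hence $\mathcal E\sim Z\times\mathbb A^r$ and $\mathbb P(\mathcal E)\sim Z\times\mathbb P^{r-1}$. In particular, $\mathbb P(R)\times\mathbb P^1\sim R$ whenever the action on $\mathbb P(R)$ is faithful.

**(F5) Going down** (Kollár–Szabó, [RY, Appendix]). Suppose a finite abelian group fixes a smooth point of $Z$, and $Z\dashrightarrow Z'$ is an equivariant rational map to a projective variety. Then the group fixes a point of $Z'$.

## 3. Proof of Theorem C

**Part (1).** We project along conics through the fixed point; compare [KP, §2]. The variety $Y$ is Fano, so a cyclic group has a fixed point by the holomorphic Lefschetz formula.

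Let $H$ fix $[f]\in Y$. The unipotent radical of the stabilizer of $[f]$ acts simply transitively on an $H$-invariant open cell of $X$. Averaging successively along the lower central series gives an $H$-fixed point $[e]$ in this cell. After scaling, $(e,\eta,f)$ is an $\mathfrak{sl}_2$-triple, where $\eta=[e,f]$. The group $H$ preserves the grading $\mathfrak g=\bigoplus_{i=-2}^2\mathfrak g_i$ defined by $\eta$, and $\mathfrak g_{-2}=\mathbb Cf$.

The cell is parametrized by $(x,t)\in\mathfrak g_{-1}\times\mathbb C$ via
$$\exp(\operatorname{ad}(x+tf))\,e=\exp(\operatorname{ad}x)\,e-t(\eta+x)-t^2f.$$
Since $\kappa(h,f)=0$, the equation of $Y$ in the cell is
$$\kappa\bigl(h,\exp(\operatorname{ad}x)\,e\bigr)=t\,\kappa(h,\eta+x).$$
The coefficient of $t$ is not identically zero. Otherwise $h^\perp$ would contain the tangent space $[\mathfrak g,f]=\mathbb C\eta\oplus\mathfrak g_{-1}\oplus\mathfrak g_{-2}$, and $Y$ would be singular at $[f]$. Hence $(x,t)\mapsto x$ is an equivariant birational map $Y\dashrightarrow\mathfrak g_{-1}$.

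**Part (2).** Since $h\in\mathfrak p$ and $\mathfrak k\perp\mathfrak p$, we have $X_+\subset h^\perp$. This gives the formula for $Y^\tau$. An invariant line that is not pointwise fixed has one point in each eigenspace. It lies in $h^\perp$ exactly when its point in $\mathbb P\mathfrak p$ does.

Choose a maximal torus $T'$ containing $\tau$. We use the following standard observation.

$(*)$ *For a subgroup $S\subset T'$, the components of $X^S$ are the orbits of the long root lines under the connected centralizer of $S$.*

Indeed, $T_x(X^S)=(T_xX)^S$ is the image of $\mathfrak g^S$. So the orbits of the centralizer are open, and therefore closed, in $X^S$. Each contains a $T'$-fixed point, and the $T'$-fixed points of $X$ are the long root lines.

Thus $X_+$ and $X_-$ are the unions of the orbits of the long root lines in $\mathfrak k$ and $\mathfrak p$ respectively.

Let $x=[e_\beta]\in X_-$, and grade $\mathfrak g$ by the coroot $\beta^\vee$. Since $X$ is an intersection of quadrics, a point $y\in X$ is joined to $x$ by a line of $X$ exactly when it lies in
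$$[\mathfrak g,e_\beta]=\mathbb C\beta^\vee\oplus\mathfrak g_1\oplus\mathfrak g_2. \tag{1}$$
Nilpotent elements of this space have no $\beta^\vee$-component, and $\mathfrak g_2\subset\mathfrak p$. Hence $\Lambda=X\cap\mathbb P(\mathfrak k\cap\mathfrak g_1)$. Apply $(*)$ to $S=\langle\tau,\beta^\vee(\mathbb G_m)\rangle$. It shows that $\Lambda$ is the union of the orbits of the $[e_\alpha]$, where $\alpha$ is long, $e_\alpha\in\mathfrak k$, and $\alpha(\beta^\vee)=1$.

The table now follows from the Cartan decompositions of the split real forms, listed below. In each case the long roots in $\mathfrak p$ are the extreme weights of its irreducible summands.

| $\mathfrak g$ | $\mathfrak k$ | $\mathfrak p$ | $\beta$ | $\alpha$ |
|---|---|---|---|---|
| $\mathfrak{sp}_{2n}$ | $\mathfrak{gl}_n$ | $S^2\mathbb C^n\oplus(S^2\mathbb C^n)^*$ | $\pm2\varepsilon_1$ | none |
| $\mathfrak{so}_{p+q}$ | $\mathfrak{so}_p\oplus\mathfrak{so}_q$ | $\mathbb C^p\otimes\mathbb C^q$ | $\varepsilon_1+\delta_1$ | $\varepsilon_1\pm\varepsilon_i,\ \delta_1\pm\delta_j$ $(i,j>1)$ |
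| $G_2$ | $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ | $S^3\mathbb C^2\otimes\mathbb C^2$ | $3\varepsilon+\delta$ | $2\delta$ |
| $F_4$ | $\mathfrak{sp}_6\oplus\mathfrak{sl}_2$ | $\Lambda^3_0\mathbb C^6\otimes\mathbb C^2$ | $\varepsilon_1+\varepsilon_2+\varepsilon_3+\delta$ | $2\varepsilon_i,\ 2\delta$ |
| $E_7$ | $\mathfrak{sl}_8$ | $\Lambda^4\mathbb C^8$ | $\varepsilon_1+\dots+\varepsilon_4$ | $\varepsilon_i-\varepsilon_j$ $(i\le4<j)$ |
| $E_8$ | $\mathfrak{so}_{16}$ | half-spin | $\frac12\sum\varepsilon_i$ | $\varepsilon_i+\varepsilon_j$ $(i<j)$ |

This proves Theorem C. ∎

## 4. Proof of Theorem B

From now on $\mathfrak g=\operatorname{Lie}G$. By (F2), $\tau h=-h$. Write
$$\mathfrak k=S^2A\oplus S^2B,\qquad \mathfrak p=S^3A\otimes B,\qquad \dim A=\dim B=2.$$
By Section 3,
$$\Omega_+=\{[b^2]\}=:C,\qquad \Omega_-=\{[a^3\otimes b]\}\cong\mathbb P(A)\times\mathbb P(B),$$
and $[b^2]$ is the only point of $C$ joined to $[a^3\otimes b]$ by a line of $\Omega$. The curve $C$ is a smooth conic.

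**The fixed curves and the lines.** We can write
$$\kappa(h,a^3\otimes b)=\varphi(a)\wedge b,$$
where $\varphi=(\varphi_1,\varphi_2)\colon A\to B$ is a pair of binary cubics. This identifies $\mathfrak p$ with the space of such pairs. Put $E=\Omega_-\cap h^\perp$.

For $[x]\in E$ we have $[\mathfrak g,x]=[\mathfrak k,x]\oplus[\mathfrak p,x]$. The first summand is the affine tangent space to $\Omega_-$, and the second lies in $\mathfrak k\subset h^\perp$. So a singular point of the divisor $E$ is a singular point of $V_h$. A common zero of $\varphi_1,\varphi_2$ would make the ample divisor $E$ reducible, hence singular. Therefore
$$V_h\text{ smooth}\ \Longrightarrow\ \operatorname{Res}(\varphi_1,\varphi_2)\ne0. \tag{2}$$

It follows that $E$ is the graph of a degree 3 map $\phi\colon\mathbb P(A)\to\mathbb P(B)$. It is parametrized by $a^3\otimes\varphi(a)$. The coordinates of this vector span $S^3A^*\varphi_1+S^3A^*\varphi_2$, which has dimension $4+4-1=7$. So $E$ is a rational normal sextic. Since $V^\tau=C\sqcup E$ contains no line, assertion (2) of the theorem follows from Theorem C.

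**Normal bundles.** The normal space to $\Omega^\tau$ in $\Omega$ at $[x]$ is $\operatorname{Hom}(\mathbb Cx,[\mathfrak p,x])$.

For $x=b^2$ we have $[\mathfrak p,x]=S^3A\otimes b$. Hence $N_{C/\Omega}=S^3A\otimes\mathcal O(1)$, and $N_{C/V}$ is the kernel of the map induced by $h$:
$$S^3A\otimes\mathcal O(1)\longrightarrow B^*\otimes\mathcal O(1)\longrightarrow\mathcal O(2).$$
The first arrow is constant and surjective, because $\varphi_1,\varphi_2$ are linearly independent. The second has kernel $\mathcal O$. So $N_{C/V}=\mathcal O(1)^{\oplus2}\oplus\mathcal O$.

For $x=a^3\otimes b$, formula (1) shows that $[\mathfrak p,x]$ is spanned by $a^2$, $b^2$ and $\beta^\vee$. Its projection to $S^2B$ has image $b\cdot B$ and kernel $\mathbb Ca^2$. Since $[\mathfrak p,x]\subset h^\perp$, we obtain on $E\cong\mathbb P(A)$ an exact sequence
$$0\to\mathcal O(-2)\to N_{E/V}(-6)\to B\otimes\mathcal O(-3)\to0.$$
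It splits because $H^1(\mathbb P^1,\mathcal O(1))=0$. This proves assertion (1).

**The scroll.** The surface $\Pi$ is the image of
$$\nu\colon\mathbb P(A)\times\mathbb P^1\to\mathbb P\mathfrak g,\qquad([a],[s:t])\mapsto[s\,\varphi(a)^2+t\,a^3\otimes\varphi(a)].$$
This morphism is given by a base-point-free space of sections of $\mathcal O(6,1)$, of dimension $3+7=10$. So it is finite, and its image spans a $\mathbb P^9$.

Over $\Pi\setminus C$ it is an isomorphism: projection to $\mathbb P\mathfrak p$ recovers $[a]$, and then one recovers $s/t$. Thus $\nu$ is the normalization, and $\deg\Pi=2\cdot6=12$. Over $C$ it restricts to $\phi$. A general point of $C$ therefore has three preimages, so $\operatorname{Sing}\Pi=C$.

**The bijection.** The map $V\mapsto\phi$ is well defined, since $\tau$ is unique up to conjugacy and $\phi$ is intrinsic to $(V,\tau)$. It is injective, since the class of $\phi$ determines $[h]$ up to $SL(A)\times SL(B)$.

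For surjectivity, restrict the equation of $\Omega^\vee$ to $\mathfrak p$. This gives a nonzero form of degree 6. By implication (2), it is divisible by the resultant, which is irreducible of degree 6. So it is a multiple of the resultant, and every coprime pair of cubics gives a smooth $V_h$.

A degree 3 map with a point of total ramification is equivalent to $u^3$ or to $u^3+u$. These have two such points and one such point respectively.

For $u^3$ we may take $h=e_\beta+e_{-\beta}$. This element is conjugate to a multiple of $\beta^\vee$, so it is semisimple and not regular. Hence $\operatorname{Aut}^0(V)=GL_2$.

The maps $u^3+\epsilon u$ with $\epsilon\neq 0$ are all equivalent, and they degenerate to $u^3$. By injectivity, the corresponding $G$-orbit is not closed in $\mathbb P\mathfrak g\setminus\Omega^\vee$. So $h$ is not semisimple, and $\operatorname{Aut}^0(V)=\mathbb G_a\times\mathbb G_m$. By (F2), all remaining maps give $\mathbb G_m^2$. ∎

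**Remark 4.1.** Suppose that $V^\tau$ is a union of curves. A component of genus $g$ and degree $d$ has normal bundle $N$ of degree $2d+2g-2$. Its contribution to the holomorphic Lefschetz formula for $\mathcal O_V$ is
$$\tfrac18\bigl(1-g+\tfrac12\deg N\bigr)=d/8.$$
The contributions sum to 1, so $\deg V^\tau=8$. This agrees with $2+6$ and rules out two sextics. The degree count in [Z] rests on Proposition 2.10(i) there, which says that distinct rulings of $\Pi$ are disjoint. In fact three rulings pass through a general point of $C$.

## 5. A birational model with one factor $SL_2$

Let $M$ be the algebra of $2\times2$ matrices and $M_0$ its traceless part. Put $\bar a=\operatorname{tr}(a)-a$ and $\langle a,b\rangle=\operatorname{tr}(a\bar b)$. The octonions are $M\oplus M$, with
$$(a,b)(a',b')=(aa'+\bar b'b,\ b'a+b\bar a'),\qquad \langle(a,b),(a',b')\rangle=\langle a,a'\rangle-\langle b,b'\rangle.$$
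Here $W=M_0\oplus M$. The centralizer of the involution $z(a,b)=(a,-b)$ is
$$K=(SL_2\times SL_2)/\langle c\rangle,\qquad c=(-1,-1),$$
acting by $(p,r)\cdot(a,b)=(pap^{-1},rbp^{-1})$. The second factor is a long root subgroup. The group $K$ also acts faithfully on the variety $SL_2$, by $w\mapsto rwp^{-1}$.

**Proposition 5.1.** *Let $h=(h_1,h_2)\in\operatorname{Lie}K$ with $V_h$ smooth, and let $H\subset K$ be a finite group preserving $\mathbb Ch$. Then $h_2$ is nonzero and semisimple, and $V_h\sim SL_2\times\mathbb P^1$.*

*Proof.* If $h_2$ were nilpotent, it would commute with a nonzero nilpotent $e$ in the second factor. Then $[e]\in\Omega$ and $h\perp[\mathfrak g,e]$, so $V_h$ would be singular.

The group $H$ acts on $Gr(2,M_0)$ through a subgroup of $PGL_2$. Apply (F4) to this subgroup and the tautological bundle, to get an invariant rational frame $v_1,v_2$. One of $v_1$, $v_2$, $v_1+v_2$ is generically non-isotropic. So there is a dense invariant open set $\mathcal P$ of nondegenerate planes $P\subset M_0$ with an equivariant orthogonal decomposition
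$$P=\mathbb Cv\oplus\mathbb Cv'.$$
The matrices $v,v'$ are invertible and anticommute, and $vv'$ spans the line $P^\perp\subset M_0$.

A plane $U\subset W$ projecting onto $P$ has a basis $x=(v,u)$, $y=(v',u')$. The equation $x^2=0$ says that $u=wv$ for some $w\in SL_2$. Moreover,
$$xy=(vv'+\bar u'u,\ u'v-uv').$$
The second component vanishes exactly when $u'=-wv'$. In that case the first component is $vv'+v'v=0$, and also $y^2=yx=0$. Therefore
$$(P,w)\longmapsto\operatorname{span}\bigl((v,wv),\,(v',-wv')\bigr)$$
is an isomorphism from $\mathcal P\times SL_2$ onto an open subset of $\Omega$. It does not depend on the scaling of $v$ and $v'$, and it is $H$-equivariant.

The element $h$ acts by $h(a,b)=([h_1,a],\,h_2b-bh_1)$. Using $\operatorname{tr}(vh_1v')=-\operatorname{tr}(h_1vv')$, we get
$$\langle hx,y\rangle=\langle[h_1,v],v'\rangle+\langle w^{-1}h_2wv-vh_1,\,v'\rangle=\langle m(w),vv'\rangle,$$
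where
$$m(w)=3h_1+w^{-1}h_2w.$$
So in this chart $V_h$ is defined by the condition $m(w)\in P$.

For fixed $P$, the function $\langle m(w),vv'\rangle$ is nonconstant on $SL_2$. It has a zero, since $SL_2$ has no nonconstant units. Hence $V_h$ meets the chart.

The zero locus of $m$ has dimension at most 1, so the part of $V_h$ above it has dimension at most 3. Consequently $V_h$ is birational to the $\mathbb P^1$-bundle $\mathbb P(M_0/\mathbb Cm(w))$ over $\{m\ne0\}\subset SL_2$. Since $H$ preserves $\mathbb Ch$, the line $\mathbb Cm(w)$ depends equivariantly on $w$. Now apply (F4). ∎

For a finite group $H\subset K$, let $\widetilde H$ be its preimage in $SL_2\times SL_2$. The extra factor $\mathbb P^1$ is what makes linearization possible; compare [BBT, Proposition 12] for quadric surfaces.

**Lemma 5.2.** *If $\widetilde H$ has a character $\chi$ with $\chi(c)=-1$, then $SL_2\times\mathbb P^1$ is equivariantly birational to a representation of $H$.*

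*Proof.* Twisting the two standard representations by $\chi$ gives representations $F_1,F_2$ of $H$, with $SL_2\subset\operatorname{Hom}(F_1,F_2)$. By (F4), $SL_2\times\mathbb P^1\sim SL_2\times\mathbb P(F_1)$. Consider
$$SL_2\times\mathbb P(F_1)\to\mathbb P(F_1\oplus F_2),\qquad(w,[a])\mapsto[a:wa].$$
For $a,b\neq0$, the fibre over $[a:b]$ is $\{w\in SL_2: wa=b\}$. This is an affine line in $\operatorname{Hom}(F_1,F_2)$ that misses the origin. The linear spans of these lines form an equivariant bundle of rank 2, whose projectivization is birational to the source.

The group $H$ acts faithfully on $\mathbb P(F_1\oplus F_2)$, because it does so on $\operatorname{Hom}(F_1,F_2)$. By (F4),
$$SL_2\times\mathbb P^1\sim\mathbb P(F_1\oplus F_2)\times\mathbb P^1\sim F_1\oplus F_2.\qquad∎$$

**Lemma 5.3.** *If $z\in H$ and $H$ contains no $(\mathbb Z/2)^3$, then such a character $\chi$ exists.*

*Proof.* We must show that $c\notin[\widetilde H,\widetilde H]$. The transfer to a Sylow 2-subgroup sends the central involution $c$ to an odd power of itself. So we may assume that $\widetilde H$ is a 2-group.

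First, *$c$ is not a commutator in $\widetilde H$.* Suppose $[g,g']=c$. The components of $g$ and $g'$ then anticommute, so they are traceless, and $g^2=g'^2=c$. Thus $\langle g,g'\rangle$ is a quaternion group $Q_8$ whose only involution is $c$. Its image in $H$, together with $z$, generates $(\mathbb Z/2)^3$, a contradiction.

If a group has an abelian subgroup $\mathcal A$ of index 2, its commutator subgroup is $\{[g,a]:a\in\mathcal A\}$ for any $g\notin\mathcal A$. So the lemma holds whenever $\widetilde H$ has such a subgroup.

Let $L_1,L_2\subset SL_2$ be the projections of $\widetilde H$. If one of them is cyclic, a faithful character of it gives $\chi$. Otherwise both are generalized quaternion. By Goursat's lemma,
$$\widetilde H=L_1\times_\Gamma L_2,\qquad\Gamma=L_1/J_1=L_2/J_2,$$
where $-1\in J_i$ because $z\in H$.

Suppose $|\Gamma|\le2$. Each $L_i$ is generated by copies of $Q_8$, so it contains a copy that surjects onto $\Gamma$. The group $\operatorname{Aut}(Q_8)$ is transitive on subgroups of index 2, so the two copies are isomorphic over $\Gamma$. The graph of such an isomorphism lies in $\widetilde H$, and $c$ is a commutator in it. This is impossible.

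Hence $|\Gamma|\ge4$. Then $J_i\subset[L_i,L_i]$, so the subgroups of index 2 in $L_1$, $\Gamma$ and $L_2$ correspond bijectively. There are three cases.

- If $|\Gamma|\ge8$, then $\Gamma$ is dihedral and has a unique cyclic subgroup of index 2. Its preimages in $L_1$ and $L_2$ are cyclic. So $\widetilde H$ has an abelian subgroup of index 2.
- If some $L_i$ is $Q_8$, all its subgroups of index 2 are cyclic. We reach the same conclusion.
- Otherwise $|\Gamma|=4$ and $|L_1|,|L_2|\ge16$. Then $J_i=[L_i,L_i]$ contains an element $g_i$ of order 4, and $g=(g_1,g_2)\in\widetilde H$. The centralizer of $g_i$ has index 2 in $L_i$. A group is not a union of two proper subgroups, so some $g'\in\widetilde H$ inverts both $g_i$. Then $[g,g']=c$, which is impossible. ∎

## 6. Proof of Theorem A

### 6.1. Groups containing $(\mathbb Z/2)^3$

The stabilizer of a point of $\Omega$ is a parabolic subgroup with Levi factor $GL_2$. Its finite subgroups embed in $GL_2$, which contains no $(\mathbb Z/2)^3$. So a subgroup $(\mathbb Z/2)^3\subset H$ has no fixed point on $V$. It does have a fixed point on every $\mathbb P(R)$. By (F5), there is no equivariant rational map $\mathbb P(R)\dashrightarrow V$. This proves (1).

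From now on, $H$ contains no $(\mathbb Z/2)^3$.

### 6.2. The case $\lambda(H)\subset\{\pm1\}$

*Some involution of $G$ fixes $h$ and centralizes $H$.* To see this, let $h_s\ne0$ be the semisimple part of $h$. The connected centre of its centralizer is a nontrivial torus, which fixes $h$ and is normalized by $H$. If this torus has dimension 1, then $H$ acts on it by $\pm1$. If it has dimension 2, then $h$ is regular semisimple, and again $H$ acts by $\pm1$, because an element of the Weyl group is determined by its value on $h$. In both cases any involution of the torus will do.

Choose such an involution, **inside $H$ if possible**, and conjugate it to $z$. By Proposition 5.1,
$$V\sim SL_2\times\mathbb P^1.$$
If $z\in H$, Lemmas 5.2 and 5.3 finish the proof. So assume $z\notin H$. Then $c$ is the only involution of $\widetilde H$.

**The structure of $H$.** Let $\Delta\subset SL_2$ be the diagonal torus and $N$ its normalizer. We may assume that $h_2$ is diagonal. The second projection $L_2$ of $\widetilde H$ then lies in $N$.

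The kernel of $\widetilde H\to L_2$ is a subgroup of odd order in $SL_2$, hence cyclic. If it is nontrivial, the first projection $L_1$ normalizes its centralizer, which is a maximal torus. If it is trivial, $L_1$ is a quotient of $L_2$, so it is cyclic or binary dihedral. After conjugation we therefore have $\widetilde H\subset N\times N$.

Thus $\widetilde H=O\rtimes S$, where $O\subset\Delta\times\Delta$ has odd order and $S$ is a Sylow 2-subgroup. The group $S$ embeds in each factor, so it is cyclic or generalized quaternion. If it is cyclic, Lemma 5.2 applies.

Otherwise the two maps $\pi_1,\pi_2\colon S\to N/\Delta$ are surjective, with cyclic kernels. Suppose $\pi_1=\pi_2$. An element of order 4 in their kernel then maps to a central involution of $H$. This involution fixes $h_2$, and hence fixes $h$, contrary to the choice of $z$.

So $S$ has two distinct cyclic subgroups of index 2. This forces $S=Q_8$, and $S/\langle c\rangle\cong(N/\Delta)^2$. The group $O$ has odd order and is stable under inversion of either coordinate, so it is a product $O_1\times O_2$. We conclude that
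$$H=D_1\times D_2,\qquad D_i=O_i\rtimes\langle s_i\rangle,\qquad s_i^2=1.$$

On $2\times2$ matrices, $O_1$ multiplies the two columns by $\zeta,\zeta^{-1}$, and $O_2$ multiplies the two rows by $\xi,\xi^{-1}$. Here $\zeta,\xi$ are faithful characters of $O_1,O_2$. Up to scaling of the entries, $s_1$ swaps the columns and $s_2$ swaps the rows.

Take as coordinates a matrix entry $x_{11}$ and its translates under $\langle s_1,s_2\rangle$. The determinant is invariant, so after a common rescaling
$$SL_2=\{x_{11}x_{22}+x_{12}x_{21}=1\}.$$

**The linearization.** Let $F$ be the representation of $D_1$ whose coordinates $f_1,f_2$ are multiplied by $\zeta,\zeta^{-1}$ and swapped by $s_1$. By (F4), $V\sim SL_2\times\mathbb P(F)$. Choose $k$ such that $|O|$ divides $2k+1$. Put
$$t=(f_1/f_2)^k,\qquad a_i=\frac{tx_{i1}+t^{-1}x_{i2}}{\sqrt2},\qquad b_i=\frac{tx_{i1}-t^{-1}x_{i2}}{\sqrt2},$$
$$d_1=a_1(b_1/b_2)^k,\qquad d_2=a_2(b_2/b_1)^k.$$
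Passing from the $x_{ij}$ to $(d_1,d_2,b_1,b_2)$ is a birational change of coordinates over $\mathbb P(F)$. The equation becomes
$$d_1d_2-b_1b_2=1.$$

The $d_i$ are fixed by $D_1\times O_2$ and swapped by $s_2$. The $b_i$ are fixed by $O_1$, negated by $s_1$, multiplied by $\xi^{\pm1}$ under $O_2$, and swapped by $s_2$. So the $b_i$ are coordinates on a representation $F'$ of $H$ that is faithful on $D_2$.

Project the quadric from its fixed point $(1,1,0,0)$. With $\ell=d_1+d_2-2$, this gives birational coordinates $b_1/\ell$, $b_2/\ell$, $(d_1-d_2)/\ell$, on which $H$ acts linearly. So $V$ is birational to an equivariant line bundle over $F'\times\mathbb P(F)$. The same is true of $F'\oplus F$.

Since $|O_1|$ is odd, the kernel of the action on $\mathbb P(F)$ is exactly $D_2$. Hence $H$ acts faithfully on $F'\times\mathbb P(F)$, and (F4) gives $V\sim F'\oplus F$.

### 6.3. A quadric model for the remaining groups

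Now $\lambda(H)$ is $\mu_3$ or $\mu_6$. So $V=V_{\rm r}$, the centralizer of $h$ is a maximal torus $T$, and $H$ normalizes $T$. Its image in the Weyl group is the group of rotations of order 3 or 6.

Let $W_6\subset W$ be the sum of the nonzero weight spaces, and let $Q\subset\mathbb P(W_6)$ be the quadric of isotropic vectors. The stabilizer in $G$ of a nonzero vector of weight zero is $SL_3$, and $W_6=\mathbb C^3\oplus(\mathbb C^3)^*$ as an $SL_3$-module.

**Lemma 6.1.** *$V\sim Q$.*

*Proof.* Let $\Phi=\{U\in\Omega:U\subset W_6\}=\Omega\cap\mathbb P(\mathfrak{sl}_3)$. Every $U\in\Omega$ meets $W_6$ nontrivially, so the lines $\ell_x$ with $[x]\in Q$ cover $\Omega$. A general such line therefore meets $V$ in exactly one point $U(x)$, and meets $\Phi$ in at most one point.

Suppose $U(x)\in\Phi$ for general $x$. Then $x\mapsto U(x)=\ell_x\cap\Phi$ is $SL_3$-equivariant. Its image spans $\mathfrak{sl}_3$, so $\mathfrak{sl}_3\subset h^\perp$. This is impossible, because $0\ne h\in\operatorname{Lie}T\subset\mathfrak{sl}_3$.

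Hence $U(x)\cap W_6=\mathbb Cx$ for general $x$. The equivariant map $Q\dashrightarrow V$, $[x]\mapsto U(x)$, is thus generically injective. Both varieties are fourfolds, so it is birational. ∎

### 6.4. The case $\lambda(H)=\mu_3$

Here $H\subset SL_3$ consists of monomial matrices with even underlying permutation. In dual coordinates, $Q=\{u_1+u_2+u_3=0\}$ with $u_i=x_iy_i$. The group $H$ permutes the $u_i$, and it fixes the function
$$f=\frac{y_1y_2y_3}{u_1^2+u_2^2+u_3^2},$$
which is homogeneous of degree $-1$. Let $F$ be the two-dimensional representation $\{u_1+u_2+u_3=0\}$. The map
$$Q\dashrightarrow\mathbb C^3\times\mathbb P(F),\qquad[x:y]\mapsto(fx,[u]),$$
is equivariant.

It is also birational. Normalize a general point of $Q$ so that $f=1$. Then $x$ and $[u]$ determine $y$ up to a scalar, and the condition $f=1$ determines that scalar. By (F4), $V\sim\mathbb C^3\times\mathbb A^1$.

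### 6.5. The case $\lambda(H)=\mu_6$

Put $H_0=H\cap T$, and choose $g\in H$ with $\lambda(g)$ of order 6. Put $\sigma=g^2$ and $\tau=g^3$. On the character lattice of $T$ we have $\det(1-g)=1$ and $\det(1-\sigma)=3$. Hence $T^g=1$ and $|T^\sigma|=3$. In particular $g^6=1$, and $H=H_0\rtimes\langle g\rangle$.

The order of $H_0$ is odd. Indeed, $\sigma$ permutes the three involutions of $T$ cyclically. If $H_0$ contained one of them, then $H$ would contain $T[2]\times\langle\tau\rangle\cong(\mathbb Z/2)^3$.

The element $g$ permutes the six weight lines of $W_6$ cyclically. So we can choose weight coordinates in which $Q=\{\sum x_iy_i=0\}$, the element $\sigma$ permutes the indices cyclically, and $\tau$ swaps $x_i$ with $y_i$. Let $\omega$ be a primitive cube root of unity.

**If $|H|\le18$, the action is linearizable.** Here $|H_0|\le3$, so $\sigma$ is central in $H$. Its eigenspaces $I_1,I_\omega,I_{\omega^2}\subset W_6$ are $H$-invariant planes. The first is nondegenerate, and the other two are isotropic and dual to each other.

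Project $Q$ from the line $\mathbb P(I_\omega)\subset Q$. A general plane through this line meets $Q$ in one residual line. So $Q$ is birational to the projectivization of an equivariant bundle of rank 2 over an open subset of $\mathbb P(W_6/I_\omega)$.

The action on this base is faithful. If an element acts on $W_6/I_\omega$ by a scalar, that scalar is $\pm1$, because $I_1$ is nondegenerate. By duality the element acts by the same scalar on $I_\omega$, so it acts trivially on $Q$. Now (F4) gives $V\sim W_6/I_\omega$. This completes the proof of (2).

**If $|H|>18$, the action is not linearizable.** Suppose $V\sim\mathbb P(R)$. Then $R$ is a faithful representation of dimension 5. The characters of $H_0$ occurring in $R$ form a $g$-stable set with at most five elements. Each of them is therefore fixed by $\sigma$ or by $\tau$.

A character fixed by $\tau$ is trivial, because $\tau$ acts by inversion and $|H_0|$ is odd. So all these characters are fixed by $\sigma$. Since $R$ is faithful, $H_0\subset T^\sigma$. This gives $|H|\le18$, a contradiction.

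**The product $V\times\mathbb P^3$ is linearizable.** Let $Z=(\mathbb P^1)^3$, with coordinates $r_1,r_2,r_3$. Let $H$ act on $Z$ so that the map $W_6\dashrightarrow Z$ given by $r_i=x_i/y_i$ is equivariant. The action on $Z$ is faithful, because $|H_0|$ is odd. Birationally, $W_6$ is an equivariant vector bundle of rank 3 over $Z$. Hence $W_6\sim Z\times\mathbb A^3$.

On the product $Q\times Z$, the three functions
$$\frac{r_iy_i-x_i}{r_iy_i+x_i}$$
are birational coordinates on the fibres over $Q$. They are fixed by $H_0$, permuted by $\sigma$, and negated by $\tau$. By (F4), $Q\times Z\sim Q\times\mathbb P^3$.

On the other hand, choose $k$ with $2k\equiv1\pmod{|H_0|}$. The formulas
$$x_i=\omega^ir_i^{\,k},\qquad y_i=\omega^ir_i^{-k}\qquad(i=1,2,3)$$
define an equivariant rational map $Z\dashrightarrow Q$, since $\sum\omega^{2i}=0$. This is an equivariant rational section of $Q\times Z\to Z$. Projecting each fibre from this section and applying (F4) gives $Q\times Z\sim Z\times\mathbb P^4$. Altogether,
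$$V\times\mathbb P^3\sim Q\times Z\sim Z\times\mathbb P^4\sim W_6\times\mathbb A^1.$$
This proves (3) and completes the proof of Theorem A. ∎
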